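\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\newtheorem{cor}[prp]{Corollary}
\newtheorem*{thmx}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sN}{^{(N)}}
\newcommand{\hy}{\hat y}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\im}{\operatorname{Im}}

\title{The infinite particle limit of the transposition and move-ahead-$k$ ranking processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}ABSTRACT\end{center}
We consider a queue of $N$ particles in which each particle advances by $k$ places at a rate of its own. For $k=1$ this is the transposition rule for self-organizing lists. Suppose that $k=o(N)$, that the rates have a limiting density which is positive on a bounded interval, and that the initial order is in local equilibrium, for instance uniformly random. We prove that on the time scale $N/k$ the particles follow deterministic trajectories, for all times. The limit is independent of $k$, solves a continuum of coupled conservation laws, and is characterized by an integral equation. Local equilibrium cannot be omitted, because every admissible initial profile is also the limit of configurations which stay frozen. The main step of the proof expresses the entropy as the total length of a family of plane curves.

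\bigskip\noindent\textit{MSC Subject Classifications:} 60K35, 82C22, 35L65, 68P05

\section{Introduction.}

\subsection{Definitions.}

Fix $0<\alpha<\beta$ and integers $1\le k<N$. The ranks $1,\dots,N$ of a queue are occupied by $N$ particles, rank $1$ being the top. Particle $i$ has a jump rate $w_i\in[\alpha,\beta]$. The rates and the initial order may be random. Given them, the particles carry independent Poisson clocks with rates $w_i$. When the clock of the particle at rank $x$ rings, it moves to rank
\[ x^-=\max(1,x-k), \]
and the particles at ranks $x^-,\dots,x-1$ each lose one place. For example, with $N=5$ and $k=2$, successive jumps of the particles $2,2,4$ give
\[ 31524\ \to\ 32154\ \to\ 23154\ \to\ 23415 . \]

This is the move-ahead-$k$ rule \cite{Ri}. The case $k=1$ is the transposition rule. The case $k=N-1$ is the move-to-front rule, which is the stochastic ranking process of Hattori and Hattori \cite{HH}. Throughout this paper
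\[ k=k_N,\qquad k_N/N\to0 . \]
Let $X_i(t)$ be the rank of particle $i$ at time $t$. We put
\[ Y\sN_i(t)=\frac1N X_i\Bigl(\frac{Nt}{k}\Bigr),\qquad u_i=Y\sN_i(0),\qquad
 \mu\sN_t=\frac1N\sum_{i=1}^N\delta_{(Y\sN_i(t),\,w_i)} . \]
From now on time means scaled time. We write $\eta_x(t)$ for the rate of the particle at rank $x$ at time $t$.

\subsection{Motivation.}

For the move-to-front rule, Hattori and Hattori \cite{HH} proved that the joint distribution of positions and rates has a deterministic limit, and they computed it. Related limits and extensions are in \cite{BF,HK}. Their model was motivated by the theory of hydrodynamic limits, but as they point out, it needs no relaxation to local equilibrium. A jump erases the past of a particle, and the order is read off from the last jump times.

The transposition rule, the other classical rule for self-organizing lists, has no such representation. Its stationary search cost \cite{Ri,GM,Co} and spectral gap \cite{GZ} have been studied, and its cost is nearly optimal after polynomially many steps \cite{Mi}. These results do not describe how the order evolves. That is a hydrodynamic problem in the full sense. The interaction is local and asymmetric, and $\sum_x g(\eta_x)$ is conserved for every function $g$. The expected equation for the density $\rho_t(y,w)$ of particles with position $y$ and rate $w$ is
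\begin{equation}\label{pde}
 \partial_t\rho=\partial_y\bigl((w-\bar w)\rho\bigr),\qquad
 \bar w_t(y)=\int w\,\rho_t(y,w)\,dw .
\end{equation}

\begin{thmx}[see Theorem \ref{main}]
Under the assumptions of Section \ref{s21}, $\mu\sN_t$ converges for every $t>0$ to a deterministic solution of \eqref{pde}. The limit is the same for the transposition rule and for every move-ahead-$k$ rule with $k=o(N)$.
\end{thmx}

The closest earlier work concerns finitely many types of particles. Yau's relative entropy method \cite{Ya} gives the limit while the solution is smooth \cite{TV}. For three types, Fritz and T\'oth \cite{FT} went beyond that time by adding a stirring whose rate diverges with $N$, and obtained convergence to a set of solutions. Sch\"utz and Zahra \cite{SZ} analyzed the finite-type version of \eqref{pde} and solved its Riemann problem. Limits for all times are also known for attractive systems with one conservation law \cite{Re}, and for integrable systems such as hard rods \cite{BDS} and the Toda lattice \cite{AN}. Here we have a continuum of conservation laws and no added stirring, and we use neither attractiveness nor integrability of the particle system. The initial profile need not be continuous. We know of no earlier limit theorem for these rules with continuously distributed rates.

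The proof has three steps. First, a particle of rate $z$ crosses particles of rate $w$ with a net frequency proportional to $|w-z|$. If each crossing is given the weight $1/|w-z|$, the total weight therefore grows at unit speed, whatever the local state is. Second, we write the macroscopic entropy as an integral over $z$ of the lengths of certain plane curves. The first step forces the curve at time $t$ to contain a translate of the initial curve. This gives a lower bound on the entropy which exactly matches the microscopic upper bound, so the curve makes no detours. Third, the absence of detours yields an integral equation with only one solution.

Several ingredients come from elsewhere. The entropy production estimate is of the kind introduced in \cite{GPV}, and functionals which count crossing pairs go back, in this context, to Varadhan \cite{Va}. The zeros of a Cauchy transform are the Riemann invariants in \cite{SZ}. Their continuous counterpart is the phase in the Markov--Krein correspondence \cite{AD,Ke}. Our curves are related to the nonlinear Riemann--Hilbert problems used for dispersionless equations in \cite{MS,GSW}. Lemma \ref{sumrule} is in the spirit of the sharp inequalities for conjugate functions in \cite{Pi}.

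Section \ref{s2} contains the statements, and Sections \ref{s3} and \ref{s4} the proofs.

\section{Main result.}\label{s2}

\subsection{Assumptions on the initial configuration.}\label{s21}

The initial profile is a measurable function $\rho_0(y,w)$ on $[0,1]\times(\alpha,\beta)$ with
\[ \int_\alpha^\beta\rho_0(y,w)\,dw=1\quad\text{for all }y,\qquad \iint\rho_0\log\rho_0<\infty . \]
We require that $\rho_0$ is bounded above and bounded away from zero on $[0,1]\times J$, for every compact $J\subset(\alpha,\beta)$. Put
\[ R(u,w)=\int_0^u\rho_0(y,w)\,dy,\qquad \lambda(w)=R(1,w). \]
For a probability measure $\mu$ on $[0,1]\times[\alpha,\beta]$ with marginals $dy$ and $\lambda(w)dw$, let $I(\mu)$ be its relative entropy with respect to the product of the marginals. If $\mu$ has density $\rho$, this is
\[ I(\rho)=\iint\rho\log\rho-\int\lambda\log\lambda . \]
Let $H_N(t)$ be the relative entropy of the law of $(\eta_x(t))_{x\le N}$ with respect to the law of its uniformly random rearrangement. We assume:
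\begin{itemize}
\item[(A1)] $\mu\sN_0\to\rho_0(y,w)\,dy\,dw$ weakly, in probability.
\item[(A2)] $\limsup_{N\to\infty}H_N(0)/N\le I(\rho_0)$.
\end{itemize}

\noindent\emph{Remarks.}
\begin{enumerate}
\item (A2) is the entropic form of local equilibrium. It says that the initial order carries no more information than the profile requires.
\item If the empirical distribution of the rates converges to $\lambda$ and the initial order is uniformly random, then $H_N(0)=0$. Both assumptions hold with $\rho_0(y,w)=\lambda(w)$, provided $\lambda$ has the integrability and bounds required above.
\item For any $\rho_0$, both assumptions hold if the $\eta_x(0)$ are independent with densities $N\int_{(x-1)/N}^{x/N}\rho_0(y,\cdot)\,dy$. Indeed, among exchangeable reference laws, the symmetrization of a law minimizes the relative entropy. So $H_N(0)$ is at most the relative entropy with respect to $\lambda^{\otimes N}$, which is at most $NI(\rho_0)$ by convexity.
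\end{enumerate}

\subsection{Main theorem.}

We describe the limit through the initial position $\hy(t,y,w)$ of the particle of rate $w$ which is found at $y$ at time $t$.

\begin{prp}\label{eqn}
For $t>0$ and $0<y<1$ there is exactly one continuous nondecreasing function $\hy=\hy(t,y,\cdot):(\alpha,\beta)\to[0,1]$ such that
\begin{gather}
 \int_\alpha^\beta R(\hy(w),w)\,dw=y,\label{E1}\\
 \int_\alpha^\beta\frac{R(\hy(w),w)-R(\hy(z),w)}{w-z}\,dw=t
 \qquad\text{for every $z$ with }0<\hy(z)<1.\label{E2}
\end{gather}
\end{prp}

The integrand in \eqref{E2} is nonnegative. Define the trajectories by
\[ Y_t(u,w)=\sup\{y\in(0,1)\mid \hy(t,y,w)<u\},\qquad\sup\emptyset=0 . \]

For a probability density $\rho$ on $[\alpha,\beta]$ put
\[ G_\rho(\zeta)=\int\frac{\rho(w)\,dw}{w-\zeta},\qquad\im\zeta>0 . \]
For almost every real $z$ the boundary value $G_\rho(z)$ exists and is nonzero. The phase $\xi_\rho(z)=\pi^{-1}\arg G_\rho(z)\in[0,1]$ determines $\rho$ through the exponential representation \cite{AD,Ke}
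\begin{equation}\label{MK}
 G_\rho(\zeta)=\frac1{\beta-\zeta}\exp\int_\alpha^\beta\frac{\xi_\rho(z)\,dz}{z-\zeta},
 \qquad \pi\rho(z)=\im G_\rho(z).
\end{equation}
For $0<u<1$ let $\xi_0(u,\cdot)$ be the phase of $\rho_0(u,\cdot)$. Set $\xi_0(0,\cdot)=0$ and $\xi_0(1,\cdot)=1$.

\begin{thm}\label{main}
Assume {\rm(A1)}, {\rm(A2)} and $k/N\to0$. Then the following hold for every $t>0$.
\begin{enumerate}
\item In probability,
\[ \frac1N\sum_{i=1}^N\bigl|Y\sN_i(t)-Y_t(u_i,w_i)\bigr|\to0,\qquad \mu\sN_t\to\rho_t(y,w)\,dy\,dw, \]
where $\rho_t$ is determined by $\int_0^y\rho_t(y',w)\,dy'=R(\hy(t,y,w),w)$.
\item For almost every $(y,z)$, the phase of $\rho_t(y,\cdot)$ at $z$ is $\xi_0(\hy(t,y,z),z)$.
\item $\displaystyle\lim_{N\to\infty}H_N(t)/N=I(\rho_t)=I(\rho_0)+(\beta-\alpha)t$.
\item Equation \eqref{pde} holds weakly, with no flux through the two ends. That is, for $\varphi\in C^1[0,1]$ and $g\in C[\alpha,\beta]$,
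\[ \iint\varphi g\,(\rho_t-\rho_0)=-\int_0^t\!\iint\varphi'(y)g(w)\bigl(w-\bar w_s(y)\bigr)\rho_s(y,w)\,dw\,dy\,ds . \]
\end{enumerate}
\end{thm}

By part 2, the rates present at position $y$ fill the interval
\[ (a_t,b_t)=\{z\mid0<\hy(t,y,z)<1\}. \]
Its length measures how far the queue is from being sorted. Let $w_y$ be the rate at position $y$ in the sorted queue, so that $\int_{w_y}^\beta\lambda=y$.

\begin{cor}\label{rate}
If $\rho_0$ is continuous, then for $0<y<1$ we have $a_t\le w_y\le b_t$ and
\[ \lim_{t\to\infty}\frac1t\log(b_t-a_t)=-\frac1{\lambda(w_y)} . \]
\end{cor}

For the move-to-front rule, convergence of the initial profile is all that is needed \cite{HH}. Here it is never enough.

\begin{thm}\label{frozen}
For every $\rho_0$ as in Section \ref{s21} and every sequence $k=o(N)$, there are deterministic initial configurations which satisfy {\rm(A1)} and for which $\mu\sN_t\to\rho_0\,dy\,dw$ in probability for all $t>0$.
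\end{thm}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Part 3 of Theorem \ref{main} says that local equilibrium persists forever. The term $(\beta-\alpha)t$ enters through the ends of the queue, and no entropy is dissipated at order $N$. It also shows that $\rho_t\ne\rho_0$, so the limits in Theorems \ref{main} and \ref{frozen} differ.
\item For a uniformly random initial order, \eqref{E2} reads
\[ \int\frac{\hy(w)-\hy(z)}{w-z}\,\lambda(w)\,dw=t,\qquad a_t<z<b_t . \]
With $m=\int w\lambda$, the solution is $\hy(w)=y+t(w-m)$ as long as $t(m-\alpha)\le y\le1-t(\beta-m)$. At all $(t,y)$, the local distribution of rates is given by \eqref{MK}, with the phase of $\lambda$ replaced by $0$ below $a_t$ and by $1$ above $b_t$. For example, the arcsine law has phase $1/2$. Starting from it, the local distribution is always the arcsine law on $(a_t,b_t)$.
\item The theorem gives the transient search cost. The probability that the next request is for one of the top $Ny$ particles tends to $\int wR(\hy(t,y,w),w)\,dw\big/\int w\lambda$.
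\item We do not treat unbounded rates, such as an untruncated Pareto law, or distributions of rates with atoms or gaps.
\end{enumerate}

\section{Proof of Theorem \ref{main}.}\label{s3}

Proposition \ref{eqn} is proved along the way. Fix $t>0$. The letter $C$ denotes constants independent of $N$.

Give particle $i$ the label $(u_i,w_i)$, and let $\theta_x(s)$ be the label at rank $x$ at time $s$. Let $T_x$ be the rearrangement caused by a jump from rank $x$. The generator is
\[ F\mapsto\frac Nk\sum_x\eta_x\,(F\circ T_x-F). \]
For a function $g$ of two labels $\theta=(u,w)$ and $\theta'=(u',w')$, write $\tilde g(\theta,\theta')=g(\theta',\theta)$ and
\[ \langle g\rangle_s=\frac1{Nk}\sum_{x=k+1}^N\sum_{d=1}^k g\bigl(\theta_x(s),\theta_{x-d}(s)\bigr). \]

\subsection{Entropy estimates.}

\begin{lem}\label{prod}
We have
\begin{equation}\label{upper}
 H_N(t)\le H_N(0)+N(\beta-\alpha)t .
\end{equation}
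Moreover, $\E\int_0^t|\langle g-\tilde g\rangle_s|\,ds\to0$ for every continuous $g$.
\end{lem}

\begin{proof}
Fix $n$, and round the first coordinate of each label up to a multiple of $1/n$. The rounded configuration is a Markov process. Let $Q$ be the law of its uniformly random rearrangement. This law is independent of time and invariant under each $T_x$. Let $f_s$ be the density with respect to $Q$ of the law at time $s$, and put $h(s)=\int f_s\log f_s\,dQ$. For $n=1$ we have $h=H_N$. For general $n$, compare $Q$ with the exchangeable law of rearranged rates carrying independent uniform first coordinates. This gives $h(0)\le H_N(0)+N\log n\le CN$.

Given the unordered collection of labels, the state space is finite, so we may differentiate $h$. (If $f_0$ has zeros, first mix it with a positive constant.) Put
\[ D(s)=\sum_x\int\eta_x\bigl(\sqrt{f_s\circ T_x}-\sqrt{f_s}\bigr)^2dQ . \]
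The inequality $p\log(q/p)\le q-p-(\sqrt q-\sqrt p)^2$ and the identity $\eta_x=\eta_{x^-}\circ T_x$ give
\[ \frac kN h'(s)\le\sum_x\int\eta_x(f_s\circ T_x-f_s)\,dQ-D(s)=\E\sum_x(\eta_{x^-}-\eta_x)-D(s). \]
The last sum equals $k\eta_1-\sum_{x>N-k}\eta_x$, which is at most $k(\beta-\alpha)$. This proves \eqref{upper}, and also $\int_0^tD\le Ck$.

Let $F_x$ be functions of the rounded configuration with $|F_x|\le1$. By the Schwarz inequality, at time $s$,
\begin{equation}\label{inv}
 \Bigl|\E\frac1N\sum_x(F_x\circ T_x-F_x)\Bigr|\le\frac1N\sum_x\int|f_s-f_s\circ T_x|\,dQ\le2\sqrt{\frac{D(s)}{\alpha N}} .
\end{equation}

By uniform approximation, it suffices to prove the second assertion for bounded functions $g$ of the rounded labels. For $x>k$ put
\[ \psi_x=\frac1k\sum_{d=1}^kg(\theta_{x-k},\theta_{x-k+d}),\qquad\text{so that}\qquad
 \psi_x\circ T_x=\frac1k\sum_{d=1}^kg(\theta_x,\theta_{x-d}). \]
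Then
\[ A:=\frac1N\sum_{x>k}(\psi_x\circ T_x-\psi_x)=\langle g-\tilde g\rangle+O(k/N). \]
A jump affects $O(k^2)$ of the pairs of ranks occurring in $A$, so $|A\circ T_x-A|\le Ck/N$. Consequently
\[ A^2=\frac1N\sum_{x>k}\bigl((A\psi_x)\circ T_x-A\psi_x\bigr)+O(k/N). \]
Now \eqref{inv} gives $\E\int_0^tA^2\,ds\le C\sqrt{k/N}$.
\end{proof}

Next we show that neighbours rarely have almost equal rates. Put $\chi_\eps(\theta,\theta')=\eps^2/((w-w')^2+\eps^2)$.

\begin{lem}\label{diag}
$\displaystyle\lim_{\eps\to0}\limsup_{N\to\infty}\sup_{s\le t}\E\langle\chi_\eps\rangle_s=0$.
\end{lem}

\begin{proof}
For $d\le k$ let $V_d$ be the number of $x>k$ with $|\eta_x-\eta_{x-d}|\le\sqrt\eps$. Then $\langle\chi_\eps\rangle\le\eps+(Nk)^{-1}\sum_dV_d$. Let $q_N$ be the largest fraction of the rates which lie in one interval of length $2\sqrt\eps$.

Condition on the collection of rates. Since $N!/N^N\ge e^{-N}$, the law of a uniform arrangement is at most $e^N$ times the law of $N$ independent samples from this collection. For independent samples, successive conditioning bounds the mean of $e^{\gamma V_d}$ by $(1+e^\gamma q_N)^N$, for any $\gamma>0$. The entropy inequality and \eqref{upper} therefore give
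\[ \gamma\,\E V_d/N\le H_N(s)/N+1+e^\gamma\,\E q_N\le C+e^\gamma\,\E q_N . \]
Since $\lambda$ is a density, (A1) gives $\lim_{\eps\to0}\limsup_N\E q_N=0$. Finally let $\gamma\to\infty$.
\end{proof}

Divide each of $[0,1]$ and $[\alpha,\beta]$ into $n$ equal intervals. Let $I_n(\mu)$ be the mutual information of the resulting $n\times n$ matrix of masses of $\mu$. If $\mu$ has marginals $dy$ and $\lambda$, then $I_n$ is continuous at $\mu$, and $I_n(\mu)\uparrow I(\mu)$ along powers of $2$.

\begin{lem}\label{lsc}
If $\mu\sN_t\to\mu$ in law along a subsequence, then $\E I(\mu)\le\liminf H_N(t)/N$ along that subsequence.
\end{lem}

\begin{proof}
Under a uniform arrangement of given rates, the probability of a given matrix of counts is a ratio of multinomial coefficients. It is at most $(N+1)^n e^{-NI_n}$. There are at most $(N+1)^{n^2}$ matrices. Hence the entropy inequality gives
\[ N\,\E I_n(\mu\sN_t)\le H_N(t)+(n^2+n)\log(N+1). \]
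Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Counting crossings.}

Call $Y:(0,1)\times(\alpha,\beta)\to[0,1]$ a \emph{crossing map} if it has the following three properties.
\begin{itemize}
\item $Y(u,w)$ is nondecreasing in $u$ and nonincreasing in $w$.
\item $Y$ carries $\rho_0\,du\,dw$ to Lebesgue measure on $[0,1]$.
\item For almost every $(u,z)$,
\begin{equation}\label{cross}
 \iint\frac{\one\{Y(u',w)<Y(u,z)\}-\one\{u'<u\}}{w-z}\,\rho_0(u',w)\,du'\,dw=t .
\end{equation}
\end{itemize}
By the first two properties the integrand is nonnegative almost everywhere.

The measures $\nu\sN=N^{-1}\sum_i\delta_{(u_i,w_i,Y\sN_i(t))}$ live on a compact set, so their laws are tight.

\begin{prp}\label{limit}
Let $\nu$ be a limit in law of a subsequence of $\nu\sN$. Almost surely, $\nu$ is the image of $\rho_0\,du\,dw$ under $(u,w)\mapsto(u,w,Y(u,w))$ for some crossing map $Y$.
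\end{prp}

\begin{proof}
Under $\nu$ the label has density $\rho_0$ and the position is uniform. For a continuous function $g$ of two labels put
\[ \Phi(s)=N^{-2}\sum_{x'<x}g(\theta_x(s),\theta_{x'}(s)). \]
A jump from $x$ changes $\Phi$ by $N^{-2}\sum_{x^-\le x'<x}(\tilde g-g)(\theta_x,\theta_{x'})$. So the drift of $\Phi$ is $\langle w(\tilde g-g)\rangle_s+O(k/N)$, and its martingale part has variance $O(k/N^2)$. Lemma \ref{prod} allows us to symmetrize the drift:
\begin{equation}\label{drift}
 \Phi(t)-\Phi(0)-\frac12\int_0^t\bigl\langle(w'-w)(g-\tilde g)\bigr\rangle_s\,ds\to0\quad\text{in }L^1 .
\end{equation}
Since $u$ and $y$ have no atoms under $\nu$, the difference $\Phi(t)-\Phi(0)$ converges in law to
\[ \Delta(g)=\iint g(\theta,\theta')\bigl(\one\{y'<y\}-\one\{u'<u\}\bigr)\,\nu(d\theta\,dy)\,\nu(d\theta'dy'). \]

First take $g=(u-u')_+(w'-w)_+$. The integrand in \eqref{drift} is nonnegative, so $\Delta(g)\ge0$. But $\Delta(g)=-\iint g\,\one\{y'\ge y\}\,d\nu\,d\nu$. Thus any two points of the support of $\nu$ satisfy
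\[ u'<u\ \text{ and }\ w'>w\quad\Longrightarrow\quad y'\le y . \]
Let $Y(u,w)$ be the supremum of $y'$ over the points of the support with $u'<u$ and $w'>w$. This function has the required monotonicity. On the support, $Y(u,w)\le y\le Y(u+\delta,w-\delta)$ for small $\delta>0$. On each line $u+w=\text{const}$, the function $Y$ has at most countably many jumps. Hence $y=Y(u,w)$ holds $\nu$-almost everywhere.

Next let $\psi(u,w)$ be a monomial, and take
\[ g_\eps=\psi(\theta)\,\frac{w'-w}{(w'-w)^2+\eps^2} . \]
Then $(w'-w)(g_\eps-\tilde g_\eps)=(\psi(\theta)+\psi(\theta'))(1-\chi_\eps)$. Also
\[ \tfrac12\langle\psi(\theta)+\psi(\theta')\rangle_s=\frac1N\sum_i\psi(u_i,w_i)+O(k/N). \]
By \eqref{drift}, (A1) and Lemma \ref{diag}, $\Delta(g_\eps)\to t\iint\psi\rho_0$ in $L^1$ as $\eps\to0$. On the other hand, the integrand of $\Delta(g_\eps)$ is nonnegative and increases as $\eps\downarrow0$. So $\Delta(g_\eps)$ increases to the integral of the left side of \eqref{cross} against $\psi\rho_0$. Monomials determine finite measures on a rectangle, and \eqref{cross} follows.
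\end{proof}

\subsection{Entropy as a length.}

This subsection and the next are deterministic. We use a classical fact about the Hilbert transform. Let $\rho$ be a probability density on $[\alpha,\beta]$. Then
\[ G_\rho(z)=\pv\int\frac{\rho(w)\,dw}{w-z}+i\pi\rho(z)\quad\text{a.e.}, \]
and for each bounded interval $J$,
\begin{equation}\label{zyg}
 \int_J\sup_{\eps>0}\Bigl(|G_\rho(z+i\eps)|+\Bigl|\int_{|w-z|>\eps}\frac{\rho(w)\,dw}{w-z}\Bigr|\Bigr)dz
 \le C_J\Bigl(1+\int\rho\log^+\!\rho\Bigr).
\end{equation}
This is the $L\log L$ estimate which follows from the weak $(1,1)$ and strong $(2,2)$ bounds for the maximal operators involved \cite[Chapters I and II]{St}.

On the closed upper half plane define the continuous, positively homogeneous function
\[ \ell(re^{i\phi})=r\,\omega(\phi),\qquad \omega(\phi)=\sin\phi\,\log\sin\phi-\phi\cos\phi,\qquad0\le\phi\le\pi . \]
Since $\omega''+\omega=1/\sin\phi>0$, the function $\ell$ is convex. For real $p$ we have $\ell(p)=\pi\max(-p,0)$. The integral of $\ell$ of the velocity of a curve will be called its \emph{length}, although it may be negative. By Jensen's inequality, an arc is at least as long as its chord.

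\begin{lem}\label{sumrule}
If $\rho$ is a probability density on $[\alpha,\beta]$ with $\int\rho\log^+\rho<\infty$, then
\[ \frac1\pi\int_\alpha^\beta\ell(G_\rho(z))\,dz=\int_\alpha^\beta\rho(w)\log\bigl(\pi(\beta-w)\rho(w)\bigr)\,dw . \]
\end{lem}

\begin{proof}
Write $G=G_\rho$. In the open half plane,
\[ \ell(G)=\im G\,\log\im G-\im(G\log G). \]
For $r>\beta$, integrate this over the segment from $-r+i\eps$ to $r+i\eps$, and let $\eps\to0$. The left side converges by \eqref{zyg}. The first term on the right is uniformly integrable, by Jensen's inequality for the Poisson kernel. Its integral tends to $\pi\int\rho\log(\pi\rho)$.

The function $G\log G$ is holomorphic, so its integral may be taken over the upper semicircle instead. There $G=-1/\zeta+O(r^{-2})$, and the imaginary part of the integral is $-\pi\log r+o(1)$ as $r\to\infty$. Thus
\[ \frac1\pi\int_{-r}^r\ell(G)\,dz=\int\rho\log(\pi\rho)+\log r+o(1). \]
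To the left of $\alpha$ we have $G>0$, so $\ell(G)=0$. To the right of $\beta$ we have $G<0$, so
\[ \frac1\pi\int_\beta^r\ell(G)\,dz=\int\rho(w)\log\frac{r-w}{\beta-w}\,dw . \]
Subtract, and let $r\to\infty$.
\end{proof}

\begin{prp}\label{rigid}
Let $Y$ be a crossing map, and let $\mu$ be the image of $\rho_0\,du\,dw$ under $(u,w)\mapsto(Y(u,w),w)$. Then
\begin{equation}\label{lower}
 I(\mu)\ge I(\rho_0)+(\beta-\alpha)t .
\end{equation}
Suppose that equality holds, and put $\hy(y,w)=|\{u\mid Y(u,w)\le y\}|$. Then:
\begin{enumerate}
\item for each $y\in(0,1)$, the function $\hy(y,\cdot)$ is nondecreasing, satisfies \eqref{E1}, and satisfies \eqref{E2} for almost every $z$ with $0<\hy(y,z)<1$;
\item the density of $\mu$ has phase $\xi_0(\hy(y,z),z)$ for almost every $(y,z)$.
\end{enumerate}
\end{prp}

\begin{proof}
We may assume $I(\mu)<\infty$. Then $\mu$ has a density $\rho$ with $\iint\rho\log\rho<\infty$. Put $\bar R(y,w)=\int_0^y\rho(y',w)\,dy'$. Write $G_y$ and $G^0_u$ for the Cauchy transforms of $\rho(y,\cdot)$ and $\rho_0(u,\cdot)$.

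By \eqref{zyg} and Fubini's theorem, for almost every $z$ the curves
\[ \Gamma(y)=\int_0^yG_{y'}(z)\,dy',\qquad\Gamma_0(u)=\int_0^uG^0_{u'}(z)\,du' \]
are absolutely continuous, and $\Gamma'\ne0$ almost everywhere. By dominated convergence, for almost every $z$ and then for all $y$,
\begin{equation}\label{curve}
 \Gamma(y)=\pv\int\frac{\bar R(y,w)}{w-z}\,dw+i\pi\bar R(y,z).
\end{equation}
The same holds for $\Gamma_0$ with $R$ in place of $\bar R$. In particular $\Gamma(1)=\Gamma_0(1)$. Let $L(z)$ and $L_0(z)$ be the lengths of the two curves. Since $\rho$ and $\rho_0$ have the same marginal $\lambda$, Lemma \ref{sumrule} gives
\begin{equation}\label{length}
 I(\mu)-I(\rho_0)=\frac1\pi\int_\alpha^\beta\bigl(L(z)-L_0(z)\bigr)\,dz .
\end{equation}

For almost every $z$, the monotone map $Y=Y(\cdot,z)$ carries $\rho_0(u,z)\,du$ to $\rho(y,z)\,dy$. It is therefore strictly increasing, and $\bar R(Y(u),z)=R(u,z)$. Also, integrating over $u'$ in \eqref{cross} gives
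\[ \int\frac{\bar R(Y(u),w)-R(u,w)}{w-z}\,dw=t\quad\text{for a.e. }u . \]
By \eqref{curve}, these two identities are the imaginary and real parts of
\begin{equation}\label{shift}
 \Gamma(Y(u))=\Gamma_0(u)+t .
\end{equation}
By continuity, \eqref{shift} holds for every $u$, with $Y(u)$ replaced by either one-sided limit.

Put $y_-=Y(0+)$ and $y_+=Y(1-)$. On $[0,y_-]$ the increment of $\Gamma$ is $t$, so this arc has length at least $\ell(t)=0$. On $[y_+,1]$ the increment is $-t$, so this arc has length at least $\ell(-t)=\pi t$. On a jump interval $[Y(u-),Y(u+)]$ the increment is $0$, so the length is nonnegative.

Now take a partition $0=v_0<\dots<v_p=1$. By \eqref{shift}, the arc over $[Y(v_j+),Y(v_{j+1}-)]$ has length at least $\ell(\Gamma_0(v_{j+1})-\Gamma_0(v_j))$. The sum of these numbers tends to $L_0$ as the mesh tends to $0$, because the interval averages of $\Gamma_0'$ converge to $\Gamma_0'$ in $L^1$. Any given $u\in(0,1)$ can be kept among the partition points. Hence
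\begin{equation}\label{detour}
 L\ge L_0+\pi t+\int_{Y(u-)}^{Y(u+)}\ell(\Gamma')\,dy\ge L_0+\pi t .
\end{equation}
With \eqref{length} this proves \eqref{lower}.

Suppose that equality holds. Then $L=L_0+\pi t$ for almost every $z$. On the two end intervals and on any jump interval, the nondecreasing function $\im\Gamma$ is constant, so $\Gamma'$ is real. Recall that $\ell(p)=\pi\max(-p,0)$ for real $p$. Equality in \eqref{detour} thus forces $\Gamma'\ge0$ on $[0,y_-]$ and $\Gamma'\le0$ on $[y_+,1]$. On a jump interval it forces $\Gamma'\ge0$, and hence $\Gamma'=0$ because the increment vanishes. But $\Gamma'\ne0$ almost everywhere. So $Y(\cdot,z)$ is continuous, and
\begin{equation}\label{shift2}
 \Gamma(y)=\Gamma_0(\hy(y,z))+t\qquad\text{whenever }0<\hy(y,z)<1 .
\end{equation}

The function $\hy(y,\cdot)$ is nondecreasing because $Y$ is nonincreasing in $w$. For almost every $w$ and all $y$ we have $\bar R(y,w)=R(\hy(y,w),w)$. This gives \eqref{E1}, and it turns the real part of \eqref{shift2} into \eqref{E2}.

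It also shows that $\hy(\cdot,z)$ is absolutely continuous, since $R(\cdot,z)$ is bi-Lipschitz. Differentiating \eqref{shift2} gives $G_y(z)=G^0_{\hy}(z)\,\partial_y\hy$ almost everywhere on $(y_-,y_+)$. As $G_y(z)\ne0$, we have $\partial_y\hy>0$ there, and the two phases agree. On $[0,y_-]$ we have $\hy=0$ and phase $0$. On $[y_+,1]$ we have $\hy=1$ and phase $1$.
\end{proof}

\subsection{The integral equation.}

If $f$ is nondecreasing on a compact interval $J$, then $\int(f(v+s)-f(v))\,dv\le s\operatorname{osc}_Jf$, where the integral is over those $v$ with $v,v+s\in J$. Therefore
\begin{equation}\label{mono}
 \iint_{J\times J}\frac{f(w)-f(z)}{w-z}\,dw\,dz\le2|J|\operatorname{osc}_Jf .
\end{equation}

\begin{lem}\label{every}
In the case of equality in Proposition \ref{rigid}, for each $y\in(0,1)$ the function $\hy=\hy(y,\cdot)$ is continuous, and \eqref{E2} holds for every $z$ with $0<\hy(z)<1$.
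\end{lem}

\begin{proof}
Suppose that $\hy$ jumps from $v_1$ to $v_2>v_1$ at $z_0\in(\alpha,\beta)$. Let $(v_1+v_2)/2<u<v_2$ and $z>z_0$, so that $Y(u,z)\le y$. For $w<z_0$ and $v_1<u'<u$ we have $Y(u',w)>y$. These $(u',w)$ contribute at least
\[ c\int_{z_0-\delta}^{z_0}\frac{dw}{z-w} \]
to the left side of \eqref{cross}, with $c,\delta>0$ independent of $(u,z)$. This exceeds $t$ when $z$ is close to $z_0$, a contradiction. So $\hy$ is continuous.

Let $K(z)$ be the integral in \eqref{E2}, and let $0<\hy(z_0)<1$. Then $K=t$ almost everywhere near $z_0$, and Fatou's lemma gives $K(z_0)\le t$. For $w$ and $z$ near $z_0$, the integrand is comparable to $(\hy(w)-\hy(z))/(w-z)$. Hence the function $\Omega(s)=\hy(z_0+s)-\hy(z_0-s)$ satisfies $\int_0\Omega(s)\,ds/s<\infty$.

Fix a small $r>0$, and average the identity $K(z)=t$ over $|z-z_0|<h$, where $2h<r$. Split the integral over $w$ into three parts.
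\begin{itemize}
\item The part $|w-z_0|\le2h$ is at most $C\,\Omega(2h)$, by \eqref{mono}.
\item The part $2h<|w-z_0|\le r$ is at most $C\int_0^r\Omega(s)\,ds/s$.
\item The part $|w-z_0|>r$ converges as $h\to0$, by dominated convergence, to a limit not exceeding $K(z_0)$.
\end{itemize}
Letting $h\to0$ and then $r\to0$ gives $t\le K(z_0)$.
\end{proof}

\begin{lem}\label{unique}
The problem in Proposition \ref{eqn} has at most one solution.
\end{lem}

\begin{proof}
Let $\hy_1$ and $\hy_2$ be different solutions, and put
\[ e(w)=R(\hy_2(w),w)-R(\hy_1(w),w). \]
Then $e<0$ on the open set $A=\{\hy_2<\hy_1\}$, $e>0$ on the open set $B=\{\hy_2>\hy_1\}$, and $e=0$ elsewhere. By \eqref{E1}, $\int e=0$.

Let $(a,b)$ be the convex hull of $A\cup B$, and put $Z=(a,b)\setminus(A\cup B)$. At a point $z\in Z$ the two solutions have a common value. This value is not $0$, since otherwise both would vanish to the left of $z$. Similarly it is not $1$. Subtracting the two equations \eqref{E2} gives
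\begin{equation}\label{zero}
 \int\frac{e(w)}{w-z}\,dw=0,\qquad\int\frac{|e(w)|}{|w-z|}\,dw\le2t\qquad(z\in Z).
\end{equation}

Since $A$ and $B$ are disjoint, we may assume, after exchanging the solutions if necessary, that
\begin{equation}\label{div}
 \int_{(a,b)\setminus A}\frac{dz}{z-a}=\infty .
\end{equation}
The function $P(\zeta)=\exp\int_A(z-\zeta)^{-1}dz$ has nonnegative imaginary part in the upper half plane, and $P=1+O(1/\zeta)$ at infinity. By the Herglotz representation,
\[ P(\zeta)=1+\int\frac{\sigma(dz)}{z-\zeta} \]
for a finite positive measure $\sigma$. The function $P$ continues analytically across $A$ with negative values. It continues across $B$ and $\mathbb R\setminus[a,b]$ with positive values. So $\sigma$ is carried by $Z\cup\{a,b\}$.

There is no atom at $b$, because $0<P\le1$ on $(b,\infty)$. There is none at $a$ either, because \eqref{div} gives
\[ \sigma(\{a\})=\lim_{v\uparrow a}(a-v)P(v)=\lim_{v\uparrow a}(b-v)\exp\Bigl(-\int_{(a,b)\setminus A}\frac{dz}{z-v}\Bigr)=0 . \]
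Thus $\sigma$ is carried by $Z$. The functions $e$ and $P$ have the same strict sign on $A\cup B$. By \eqref{zero} and Fubini's theorem,
\[ 0<\int_{A\cup B}eP\,dw=\int e\,dw-\int_Z\sigma(dz)\int\frac{e(w)}{w-z}\,dw=0, \]
which is absurd.
\end{proof}

\subsection{End of the proof.}

Let $\nu$ be a subsequential limit of $\nu\sN$. Let $Y$ be the crossing map given by Proposition \ref{limit}, and let $\mu$ be the corresponding limit of $\mu\sN_t$. Along the subsequence, \eqref{lower}, Lemma \ref{lsc}, \eqref{upper} and (A2) give
\[ I(\rho_0)+(\beta-\alpha)t\le\E I(\mu)\le\liminf\frac{H_N(t)}N\le\limsup\frac{H_N(t)}N\le I(\rho_0)+(\beta-\alpha)t . \]
Hence equality holds in \eqref{lower} almost surely. By Proposition \ref{rigid} and Lemma \ref{every}, for every $y$ the function $\hy(y,\cdot)$ solves the problem in Proposition \ref{eqn}. Initial laws satisfying (A1) and (A2) exist for every $\rho_0$, by Remark 3 of Section \ref{s21}. Together with Lemma \ref{unique}, this proves Proposition \ref{eqn}.

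It follows that $\hy(y,w)=\hy(t,y,w)$, and so $Y=Y_t$ almost everywhere. The limit $\nu$ is thus deterministic and independent of the subsequence, and $\nu\sN\to\nu$ in probability. The function $Y_t$ is monotone in each variable, hence continuous almost everywhere. We may therefore test the convergence with $|y-Y_t(u,w)|$. This proves part 1. Part 2 follows from Proposition \ref{rigid}, and part 3 from the chain of inequalities above.

For part 4 we first show that neighbouring rates become independent. We claim that for $s>0$ and continuous $F$,
\begin{equation}\label{chaos}
 \E\frac1{Nk}\sum_{x>k}\sum_{d=1}^kF\Bigl(\frac xN,\eta_x(s),\eta_{x-d}(s)\Bigr)
 \to\iiint F(y,w,w')\rho_s(y,w)\rho_s(y,w')\,dw\,dw'dy .
\end{equation}
Use the partitions which define $I_n$. Let $c_x\in\{1,\dots,n\}$ be the index of the interval containing $\eta_x(s)$, and let $\mathcal P$ be the law of $(c_x)_{x\le N}$. Let $\mathcal Q$ be the product measure whose marginal at each rank is the average of the laws of the $c_x$ over the block of ranks containing it. By part 1, these marginals converge to the cell averages of $\rho_s$.

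Write $S$ for Shannon entropy and $\lambda_n$ for the discretization of $\lambda$. The relative entropy of $\mathcal P$ with respect to $\mathcal Q$ is
\[ H(\mathcal P\mid\mathcal Q)=N\bigl(S(\lambda_n)-I_n(\rho_s)\bigr)-S(\mathcal P)+o(N). \]
The symmetrization of $\mathcal P$ gives each sequence a mass at most the inverse of the number of its rearrangements. Since discretization decreases relative entropy,
\[ H_N(s)\ge NS(\lambda_n)-S(\mathcal P)+o(N). \]
With part 3 we obtain $H(\mathcal P\mid\mathcal Q)\le N(I-I_n)(\rho_s)+o(N)$.

For each $d$, the pairs $\{x-d,x\}$ split into two families of disjoint pairs. Apply superadditivity of relative entropy with respect to a product measure, and then Pinsker's inequality. The total variation distance between the laws of $(c_x,c_{x-d})$ under $\mathcal P$ and $\mathcal Q$, averaged over $x$, is then at most $\sqrt{(I-I_n)(\rho_s)}+o(1)$, uniformly in $d$. All but $O(nk)$ of the pairs lie within one block. Letting $N\to\infty$, and then $n\to\infty$ along powers of $2$, proves \eqref{chaos}.

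Finally, the drift of $N^{-1}\sum_x\varphi(x/N)g(\eta_x)$ is
\[ -\frac1{Nk}\sum_{x>k}\sum_{d=1}^k\varphi'\Bigl(\frac xN\Bigr)\,\eta_x\bigl(g(\eta_x)-g(\eta_{x-d})\bigr)+o(1), \]
with a uniform error. Take expectations, integrate in time, and apply \eqref{chaos} with bounded convergence. This gives part 4 and completes the proof of Theorem \ref{main}. \qed

\section{Proofs of Corollary \ref{rate} and Theorem \ref{frozen}.}\label{s4}

\subsection{The rate of sorting.}

Write $(a,b)=(a_t,b_t)$ and $h=b-a$. Since $\hy$ is continuous and satisfies \eqref{E1}, we have $h>0$ and $\int_b^\beta\lambda\le y\le\int_a^\beta\lambda$. Thus $a\le w_y\le b$.

Choose $r>0$ with $J=[w_y-2r,w_y+2r]\subset(\alpha,\beta)$. Integrate \eqref{E2} over $z\in(a,b)\cap[w_y-r,w_y+r]$, a set of length at least $\min(r,h)$. The part $w\in J$ is bounded by \eqref{mono}, and the part $w\notin J$ is clearly bounded. So $t\min(r,h)\le C$ with $C$ independent of $t$, and $h\to0$ as $t\to\infty$.

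Now average \eqref{E2} over $z\in(a,b)$. By \eqref{mono}, the part $a-h\le w\le b+h$ is $O(1)$. For each $z$, the remaining part is
\[ \int_\alpha^{a-h}\frac{R(\hy(z),w)}{z-w}\,dw+\int_{b+h}^\beta\frac{\lambda(w)-R(\hy(z),w)}{w-z}\,dw . \]
Since $R$ is uniformly continuous on $[0,1]\times J$, this equals $(\lambda(w_y)+o(1))\log(1/h)$, uniformly in $z$. Corollary \ref{rate} follows. \qed

\subsection{Frozen configurations.}

There are Lipschitz functions $W_n:[0,1]\to[\alpha,\beta]$ such that the image of $dy$ under $y\mapsto(y,W_n(y))$ converges to $\rho_0\,dy\,dw$. To construct them, divide $[0,1]$ into $n$ equal intervals. On each interval take the rescaled quantile function of the average of $\rho_0$ over that interval. Then approximate the result in $L^1$, within $1/n$, by a Lipschitz function.

Let $n=n(N)\to\infty$ so slowly that the Lipschitz constant $M$ of $W=W_n$ is at most $\sqrt{\log(N/k)}$ for large $N$. Start from $\eta_x(0)=W(x/N)$. Then (A1) holds.

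Let $v_x$ be the initial scaled position of the particle now at rank $x$, and put
\[ U=\frac1N\sum_x(v_x-x/N)^2 . \]
A jump from $x$ changes $U$ by $2N^{-2}\sum_{x^-\le x'<x}(v_x-v_{x'})$. So the drift of $U$ is
\[ \frac2{Nk}\sum_{d=1}^k\sum_{x>d}W(v_x)(v_x-v_{x-d}). \]
With $V(v)=\int_0^vW$ we have
\[ W(v)(v-v')\le V(v)-V(v')+\frac M2(v-v')^2 . \]
For each $d$, the terms involving $V$ telescope to at most $\beta k$. Also
\[ \frac1N\sum_{x>d}(v_x-v_{x-d})^2\le6U+3(k/N)^2 . \]
The drift is therefore at most $6MU+2\beta k/N+3M(k/N)^2$. Since $U(0)=0$, Gronwall's inequality gives
\[ \E U(t)\le\Bigl(\frac{2\beta k}N+\frac{3Mk^2}{N^2}\Bigr)t\,e^{6Mt}\to0 \]
for every $t$. The mean square displacement of the particles thus vanishes, and Theorem \ref{frozen} follows. \qed

\end{document}
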